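\documentclass[11pt,letterpaper]{article}
\usepackage[letterpaper,textwidth=455bp,textheight=650bp,centering]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\newcommand{\hor}{\bowtie}
\newcommand{\R}{\mathbb R}\newcommand{\Z}{\mathbb Z}\newcommand{\E}{\mathbb E}
\newcommand{\tr}{\operatorname{tr}}\newcommand{\Isom}{\operatorname{Isom}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}\newtheorem{prop}[thm]{Proposition}
\newtheorem{mainresult}{Theorem}\renewcommand{\themainresult}{\Alph{mainresult}}
\theoremstyle{definition}\newtheorem{defn}[thm]{Definition}
\title{A Counting Proof of the Modular Formula for Groups Quasi-isometric to a Horospherical Product}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}\maketitle

\begin{abstract}
Deng and Ni proved that a compactly generated locally compact group quasi-isometric to a horospherical product with unequal exponents is amenable, satisfies $\log\Delta=-(m_X-m_Y)\chi$, and acts geometrically on a product of the same kind. Their proof starts from Ferragut's rigidity theorem, which rests on coarse differentiation. We give a shorter proof of the full statement that uses neither. The rigidity we need follows from counting the points at which the image of a vertical line fails to rise. The modular formula follows from counting the points of a horizontal slab. The same formula, applied to one factor, fixes the height unit of the geometric action.
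\end{abstract}

\section{Introduction}
\subsection{The problem and the main theorem}
Which groups are quasi-isometric to a non-unimodular SOL-like group, or to a Diestel--Leader graph with unequal parameters? Eskin, Fisher and Whyte excluded finitely generated groups for the graphs and in dimension three \cite{EFW12}. Motivated by \cite[Conjecture~1.6]{DFX25}, Deng and Ni treated locally compact groups and a larger class of spaces \cite[Theorem~A]{DN26}. We give a simpler proof of their theorem.

Let $X,Y$ be Heintze spaces, regular trees or millefeuille spaces, with heights $h_X,h_Y$ and exponents $m_X,m_Y$ as in Definition~\ref{def:model}. Their horospherical product and its height are
\[
 Z=X\hor Y=\{(x,y):h_X(x)+h_Y(y)=0\},\qquad h(x,y)=h_X(x).
\]
Let $\varphi:H\to Z$ be a quasi-isometry from a compactly generated locally compact group, with coarse inverse $\bar\varphi$. Fix $o\in Z$ and put $q_g(p)=\varphi(g\bar\varphi(p))$ and $b_g=h(q_go)-h(o)$. Our convention for the modular function is $\lambda(Eg)=\Delta_H(g)\lambda(E)$, where $\lambda$ is a left Haar measure. A \emph{geometric} action is a continuous proper cocompact action by isometries. A \emph{rough isometry} is a quasi-isometry with multiplicative constant one.

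\begin{mainresult}[Deng--Ni]\label{thm:A}
Assume $m_X\ne m_Y$.
\begin{enumerate}
\item $H$ is amenable, $\chi(g)=\lim_{j\to\infty}b_{g^j}/j$ is a well-defined nonzero continuous homomorphism $H\to\R$, and
\[
 \log\Delta_H=-(m_X-m_Y)\chi .
\]
Thus $H$ is not unimodular.
\item There are model spaces $X',Y'$, with the same types and exponents as $X,Y$, and a compact normal subgroup $W$ of $H$ such that $H/W$ acts faithfully and geometrically on $Z'=X'\hor Y'$. An element $g$ acts by a pair of isometries with height shifts $\chi(g)$ and $-\chi(g)$. There are rough isometries $X\to X'$, $Y\to Y'$ and $F:Z\to Z'$, and $d(Fq_gp,gFp)$ is bounded over all $g\in H$ and $p\in Z$.
\end{enumerate}
\end{mainresult}

\subsection{Relation to the earlier proof}
Deng and Ni first verify the hypotheses of Ferragut's theorem \cite{Fe22} that quasi-isometries of $Z$ are close to product maps. That theorem extends the coarse differentiation of \cite{EFW12}, and its proof occupies most of a long paper. They then pass to a second countable quotient, apply automatic continuity of Borel homomorphisms, and realize the two boundary actions by the structure theorem of Caprace, Cornulier, Monod and Tessera \cite{CCMT15}. Height units are compared through stable lengths. The modular function comes last, from a computation for each type of factor and a transfer to cocompact subgroups.

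We make two changes. First, Lemmas~\ref{lem:drop} and~\ref{lem:rise} take the place of Ferragut's theorem. They use the boxes of \cite{EFW12}, and the barrier count in Lemma~\ref{lem:drop} is a form of the trapping lemma \cite[Section~5.2]{EFW12}. There, trapping excludes reversals of height after coarse differentiation has produced local product maps. We apply it directly to the given map. The resulting exponential bound and the rising sun argument of F.~Riesz then make differentiation unnecessary.

Second, we compute the modular function before constructing any geometric action. This makes part~(1) elementary, and it also supplies the comparison of height units in part~(2). The only deep result we quote is the structure theorem of \cite{CCMT15}, for part~(2) alone. The plan of applying it to each factor and joining the two actions is that of Deng and Ni. No result of \cite{DN26}, \cite{EFW12} or \cite{Fe22} is used.

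\subsection{Plan and conventions}
Section~\ref{sec:models} sets up coordinates and Section~\ref{sec:qi} describes the quasi-isometries of $Z$. Sections~\ref{sec:haar} and~\ref{sec:action} prove the two parts of Theorem~\ref{thm:A}.

The theorem is unchanged by exchanging the factors or rescaling both by a common constant. We write $m=m_X$, $n=m_Y$ and assume $c=m-n>0$. The constants in $O(\cdot)$, $\lesssim$, $\asymp$ and the rates in $o(\cdot)$ depend only on the spaces and the quasi-isometry constants. In the last two sections they may also depend on the group and the fixed choices, but not on a group element. We write $p\approx p'$ for $d(p,p')=O(1)$.

\section{Model spaces and boundary coordinates}\label{sec:models}
\subsection{The factors}
\begin{defn}\label{def:model}
A \emph{model space} $X$ has a boundary point $\omega$, a height $h$ equal to minus a Busemann function at $\omega$, and one of three forms.
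\begin{itemize}
\item[(H)] $X=N\rtimes_D\R$ with a negatively curved left-invariant metric $(e^{-tD})^*g_N+dt^2$ and $h=t$. Here $N\ne1$ is a simply connected nilpotent Lie group and $D$ is a derivation whose eigenvalues have positive real part. The exponent is $m_X=\tr D$.
\item[(T)] $X$ is the $(p+1)$-regular tree, $p\ge2$, with edge length $\ell$ and vertex heights $\ell\Z$. The exponent is $m_X=(\log p)/\ell$.
\item[(M)] $X$ is the set of pairs of equal height from a space of type (H) and a space of type (T). It carries the length metric in which the leaf over each vertical line of the tree is a copy of the first space \cite[Section~7]{CCMT15}. The exponent is the sum of the two exponents.
\end{itemize}
\end{defn}
Scaling distances and heights by $a>0$ preserves each type and divides the exponent by $a$. The spaces are proper, and after scaling we may assume that they are $\operatorname{CAT}(-1)$ \cite[Section~7]{CCMT15}.

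Identify $\xi\in\Omega_X=\partial X\setminus\{\omega\}$ with the vertical line $t\mapsto\xi(t)$ from $\xi$ to $\omega$, parametrized by height. These lines cover $X$. The Hamenst\"adt distance
\[
 \rho_X(\xi,\xi')=\lim_{t\to-\infty}\exp\bigl(t+\tfrac12d(\xi(t),\xi'(t))\bigr)
\]
is a metric inducing the usual topology of $\Omega_X$ \cite[Appendix]{HP97}. Let $B_s(\xi)$ be its closed ball of radius $e^s$.

\begin{lem}\label{lem:factor}
\begin{enumerate}
\item For $x=\xi(t)$ and $x'=\xi'(t')$, the following numbers differ by $O(1)$:
\[
 \langle x,x'\rangle:=\tfrac12\bigl(d(x,x')+t+t'\bigr),\qquad
 \max\bigl(t,t',\log\rho_X(\xi,\xi')\bigr),\qquad \max_{[x,x']}h .
\]
\item The balls $B_s(\xi)$ are compact, and there is a Borel measure with $\nu_X(B_s(\xi))\asymp e^{m_Xs}$. Hence, for $a\ge0$, a maximal $e^s$-separated subset of $B_{s+a}(\xi)$ has $\asymp e^{m_Xa}$ points.
\end{enumerate}
\end{lem}
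\begin{proof}
(1) Gromov's inequality, with base point tending to $\omega$, gives
\[
 \langle x,x'\rangle\le\max(\langle x,y\rangle,\langle y,x'\rangle)+O(1).
\]
The number $\langle x,x'\rangle$ is at least $\max(t,t')$ and is nondecreasing in $t,t'$, so it dominates the second number. For the converse apply the inequality along $x,\xi(s),\xi'(s),x'$ and let $s\to-\infty$. Every $y\in[x,x']$ has $h(y)\le\langle x,x'\rangle$ because $h$ is $1$-Lipschitz. If $d(x,y)=\langle x,x'\rangle-t$, then $\langle x,y\rangle=\langle y,x'\rangle=\frac12(\langle x,x'\rangle+h(y))$, and the inequality gives $h(y)\ge\langle x,x'\rangle-O(1)$.

(2) By (1), the lines in $B_s(\xi)$ pass near $\xi(s)$, so Arzel\`a--Ascoli gives compactness. In type (H) take Haar measure on $\Omega_X=N$. In type (T) give the lines through a vertex $x$ total mass $e^{m_Xh(x)}$. In type (M) take the product. Translations of $N$ and height-preserving tree automorphisms act transitively on $\Omega_X$ and preserve $\rho_X$ and $\nu_X$. A translation by $\ell$ along a vertical line multiplies $\rho_X$ by $e^\ell$ and $\nu_X$ by $e^{m_X\ell}$; take $\ell=1$ in type (H). The estimate thus reduces to the fact that a single ball has finite positive measure.
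\end{proof}

\subsection{The top and bottom of a pair}
Lengths in $Z$ are computed from the two coordinate speeds by a norm with $\|(1,1)\|=1$ and $\|(a,b)\|\ge(|a|+|b|)/2$. So $h$ is $1$-Lipschitz and $d\ge(d_X+d_Y)/2$. We also have $d\lesssim d_X+d_Y$: move one coordinate at a time along a geodesic, while the other slides on a vertical line. In particular $Z$ is proper and has the topology induced from $X\times Y$.

We write $(\xi,\eta,t)$ for the point $(\xi(t),\eta(-t))$. A point may have several such triples, and we choose one for each value of a map into $Z$. The \emph{top} and \emph{bottom} of $p=(\xi,\eta,t)$ and $p'=(\xi',\eta',t')$ are
\[
 T(p,p')=\max\bigl(t,t',\log\rho_X(\xi,\xi')\bigr),\qquad
 S(p,p')=\min\bigl(t,t',-\log\rho_Y(\eta,\eta')\bigr).
\]
By Lemma~\ref{lem:factor}, the coordinate distances are $2T-t-t'+O(1)$ and $t+t'-2S+O(1)$. Thus $T$ and $S$ change by $O(R+1)$ when either point moves a distance $R$. Replacing $\xi$ by $\xi'$ costs $O(1)$ at any height at least $T$. Replacing $\eta$ by $\eta'$ costs $O(1)$ at any height at most $S$.

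Both $e^T$ and $e^{-S}$ satisfy the triangle inequality. A \emph{chain} is a sequence $p_0,\dots,p_j$ with $p_i\approx p_{i+1}$. Summing along it gives
\begin{equation}\label{eq:chain}
 \begin{aligned}
 T(p_0,p_j)&\le\max_ih(p_i)+\log(j+1)+O(1),\\
 S(p_0,p_j)&\ge\min_ih(p_i)-\log(j+1)-O(1).
 \end{aligned}
\end{equation}
The same observation gives a short proof of Ferragut's distance formula \cite[Corollary~4.13]{Fe20}.

\begin{lem}\label{lem:dist}
$d(p,p')=2(T-S)-|t-t'|+O(1)=d_X+d_Y-|t-t'|+O(1)$.
\end{lem}
\begin{proof}
Assume $t\le t'$. For the upper bound descend to $S$, change $\eta$, ascend to $T$, change $\xi$, and descend to $t'$.

For the lower bound take a unit-speed path with maximal height $a$ and minimal height $b$. Cut it at a highest and a lowest point. The net height changes of the three arcs have total size at least $2(a-b)-|t-t'|$. Let $E\ge0$ be the amount by which the length exceeds this last number. Each arc makes all but at most $s$ of its net change at heights at most $a-s$. So the path spends time at most $E+3s$ above $a-s$, and $\int e^h\le(E+3)e^a$. Summing over unit steps gives $T\le a+\log(E+3)+O(1)$. Likewise $S\ge b-\log(E+3)-O(1)$. The length is therefore at least $2(T-S)-|t-t'|+E-4\log(E+3)-O(1)$, and $E-4\log(E+3)$ is bounded below.
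\end{proof}

The \emph{cells} $B_t(\xi)\times B_{-t}(\eta)\times[t,t+1]$ have uniformly bounded diameter. Taking products of separated sets in Lemma~\ref{lem:factor}(2) gives our basic count.

\begin{lem}\label{lem:slab}
Fix $\kappa,R>0$. For $a,b\ge0$, the slab $B_{t+a}(\xi)\times B_{-t+b}(\eta)\times[t-\kappa,t+\kappa]$ is covered by $O(e^{ma+nb})$ cells. Its level $t$ contains $\gtrsim e^{ma+nb}$ points at mutual distance at least $R$. The constants depend on $\kappa$ and $R$.\qed
\end{lem}

Fix $R_0$ larger than the diameters of the cells, and a maximal $R_0$-separated set $\Lambda$ of triples. It is countable and meets each cell at most once.

\section{From a quasi-isometry to two boundary maps}\label{sec:qi}
The following description is derived from Ferragut's theorem in \cite[Sections~2--3]{DN26}. We prove it directly.

\begin{thm}\label{thm:qi}
For every quasi-isometry $\Phi$ of $Z$ there are bijections $u$ of $\Omega_X$ and $v$ of $\Omega_Y$ such that, with $b=h(\Phi o)-h(o)$,
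\begin{gather*}
 \Phi(\xi,\eta,t)\approx(u\xi,v\eta,t+b),\\
 \rho_X(u\xi,u\xi')\asymp e^{b}\rho_X(\xi,\xi'),\qquad
 \rho_Y(v\eta,v\eta')\asymp e^{-b}\rho_Y(\eta,\eta').
\end{gather*}
The pair $(u,v)$ is unchanged by bounded perturbations of $\Phi$ and respects composition.
\end{thm}

Compose $\Phi$ and a coarse inverse $\bar\Phi$ on both sides with a Borel map to $\Lambda$ of bounded displacement. We may then assume that both are Borel and take values in $\Lambda$. Put
\[
 f_{\xi\eta}(t)=h(\Phi(\xi,\eta,t)).
\]
A \emph{box} of integer height $L$ is a set $P\times[a,a+L]$ with $P=B_{a+L}(\xi_0)\times B_{-a}(\eta_0)$. The estimates of Section~\ref{sec:models} are uniform in the height, so we write the proofs for $a=0$. Then $\nu=\nu_X\otimes\nu_Y$ gives $P$ mass $\asymp e^{mL}$. Random points of balls are chosen with respect to the normalized measures. The \emph{drop} of $(\xi,\eta)\in P$ is the maximum of $f_{\xi\eta}(s)-f_{\xi\eta}(t)$ over integers $0\le s\le t\le L$.

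\subsection{Most vertical segments have small drop}
Suppose that two segments start far apart, rise and merge, while their images descend from a common height. The two starting images can then be joined by many short descending detours, one for each vertical line of $X$ below them. The preimage of each detour has to cross a high level. Since $c>0$, that level has too few points for this to happen often.

\begin{lem}\label{lem:drop}
In every box of height $L$, the mean drop is $O(\sqrt L)$.
\end{lem}
\begin{proof}
Assume that $L$ is large and put $r=\lceil\sqrt L\rceil$. Call $(\xi,\eta,t)$ a \emph{peak} if $f_{\xi\eta}(t+j)\le f_{\xi\eta}(t)$ for $j=1,\dots,r$.

\emph{A drop produces peaks.} Let the drop of $f=f_{\xi\eta}$ be attained at $s\le t$. As $i$ runs from $s$ to $t$, the number $M_i=\max(f(i),\dots,f(t))$ decreases from at least $f(s)$ to $f(t)$ in steps of size $O(1)$. If $M_i>M_{i+1}$, then $f(i)=M_i$, so $i$ gives a peak or $i>t-r$. The drop is thus $O(r+\text{number of peaks})$. It suffices to find a constant $C$ such that, for each integer $t\in[Cr,L-Cr]$, the proportion of peaks in $P\times\{t\}$ is at most
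\begin{equation}\label{eq:peaks}
 r^{O(1)}\bigl(e^{-cr/2}+e^{-mr/4}\bigr).
\end{equation}
Fix such a $t$. The constant $C\ge1$ is chosen in the third step.

\emph{The barrier.} Let $A$ be the set of points of $\Lambda$ in
\[
 B_{L+1}(\xi_0)\times B_1(\eta_0)\times[t+r/2-C,\ t+r/2+C].
\]
Lemma~\ref{lem:slab} gives $|A|\lesssim e^{mL-c(t+r/2)}$. Put $\delta=C\log r$. Write $w\prec z$ if $T(w,z)\le h(z)+\delta$ and $S(w,z)\ge h(w)-\delta$, so that $w$ lies almost vertically below $z$. Define
\[
 \psi(z)=\sum_{w\in\Phi(A),\ w\prec z}e^{-m(h(z)-h(w))}.
\]
Fix $w$ and an integer $j$. The points $z\succ w$ with $h(z)-h(w)\in[j,j+1]$ exist only if $j\ge-\delta-1$. They lie in a slab with $a=\delta+1$ and $b=j+\delta+1$, so at most $r^{O(1)}e^{nj}$ of them belong to $\Lambda$. Therefore
\begin{equation}\label{eq:barrier}
 \sum_{z\in\Lambda}\psi(z)\le r^{O(1)}|A|\sum_{j\ge-\delta-1}e^{-cj}\le r^{O(1)}e^{mL-c(t+r/2)}.
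\end{equation}

\emph{Two peaks force a crossing.} Let $p=(\xi,\eta,t)$ and $p'=(\xi',\eta,t)$ be peaks in $P\times\{t\}$, with images $z=(\alpha,\beta,s)$ and $z'=(\alpha',\beta',s')$. We claim that, for a constant $\varepsilon>0$,
\begin{equation}\label{eq:two}
 e^{t+3r/4}\le\rho_X(\xi,\xi')\le e^{t+r}\ \text{ and }\ |s-s'|\le1
 \quad\Longrightarrow\quad\psi(z)+\psi(z')\ge2\varepsilon .
\end{equation}
Join $p$ to $p'$ by going up $r$ steps, changing $\xi$, and coming down. Since both are peaks, the image chain stays at height at most $s+1$. By \eqref{eq:chain}, $T(z,z')\le s+O(\log r)$. Also $S(z,z')\ge s-O(r)$.

Take any $\zeta\in B_s(\alpha)$. Descend from $(\zeta,\beta,s)$ to height $S(z,z')$, replace $\beta$ by $\beta'$, and ascend to $(\zeta,\beta',s)$. This detour is a chain of $O(r)$ steps, with ends within $O(\log r)$ of $z$ and $z'$. Its image under $\bar\Phi$ is a chain in $\Lambda$ with ends within $O(\log r)$ of $p$ and $p'$. These ends have height $t+O(\log r)$ and top at least $t+3r/4-O(\log r)$. By \eqref{eq:chain}, the chain crosses height $t+r/2$. It does so within distance $O(r)$ of $p$. As $Cr\le t\le L-Cr$, it meets $A$ if $C$ is large.

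So some $w\in\Phi(A)$ is within $O(1)$ of a point $(\zeta,\beta,y)$ or $(\zeta,\beta',y)$ with $y\le s$. If $C$ is large, then $w\prec z$ or $w\prec z'$, respectively. None of the implied constants in this step depends on $C$, so we can now fix $C$. Moreover $\zeta$ lies within $O(e^{h(w)})$ of the first coordinate of $w$. These balls cover $B_s(\alpha)$, and taking measures gives $e^{ms}\lesssim\sum e^{mh(w)}$, the sum being over $w\in\Phi(A)$ with $w\prec z$ or $w\prec z'$. This proves \eqref{eq:two}.

\emph{Counting the peaks.} A fibre of $\Phi$ has bounded diameter, so it meets level $t$ in a set of $\nu$-measure $O(e^{ct})$. By \eqref{eq:barrier}, the points with $\psi(\Phi p)\ge\varepsilon$ form a proportion at most $r^{O(1)}e^{-cr/2}$ of $P\times\{t\}$.

For the other peaks, fix $\eta$ and cover $B_L(\xi_0)$ by $O(e^{m(L-t-r)})$ subsets of diameter at most $e^{t+r}$. On each subset the values of $\xi\mapsto f_{\xi\eta}(t)$ lie in $O(r)$ unit intervals. By \eqref{eq:two}, the peaks with $\psi(\Phi p)<\varepsilon$ belonging to one subset and one interval have $\rho_X$-diameter at most $e^{t+3r/4}$. Their total $\nu_X$-measure over all subsets and intervals is thus $O(re^{mL-mr/4})$. Integrating over $\eta$ gives \eqref{eq:peaks}.
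\end{proof}

\subsection{Every long vertical segment rises}
To reach an arbitrary point on the upper face of a box, we send two random rays down from it. The top of their images hardly moves. On the lower face the rays have forgotten their starting point, so all starting points have nearly the same image height.

\begin{lem}\label{lem:rise}
There is a constant $L_0$ such that $f_{\xi\eta}(t+L_0)\ge f_{\xi\eta}(t)+1$ for all $\xi,\eta,t$.
\end{lem}
\begin{proof}
Let $k$ be the multiplicative constant of $\Phi$. Call $T(z,z')-\max(h(z),h(z'))\ge0$ the \emph{depth} of a pair. Take a box of height $L$, and independent random $\xi,\xi'\in B_L(\xi_0)$.

\emph{The lower face gives deep pairs.} We claim that, for each $\eta\in B_0(\eta_0)$, the images of $p=(\xi,\eta,0)$ and $p'=(\xi',\eta,0)$ have depth at least $L/(4k)-o(L)$ with probability $1-o(1)$. Changing $\eta$ moves both points by $O(1)$, so we may take $\eta$ random too. With probability $1-o(1)$ we have $\rho_X(\xi,\xi')\ge e^{L/2}$ and, by Lemma~\ref{lem:drop} and Markov's inequality, both $(\xi,\eta)$ and $(\xi',\eta)$ have drop at most $L^{3/4}$. Assume this, and say $h(\Phi p)\le h(\Phi p')=s$.

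Join $p$ to $p'$ by going up to height $L$, changing $\xi$, and coming down. Let $p_*$ be the first point of the ascent with image height at least $s$, or its last point if there is none. Up to $p_*$ the image heights are at most $s+O(1)$. From $p_*$ on they are at least $s-L^{3/4}-O(1)$, by the bounds on the drops. So \eqref{eq:chain} gives
\[
 T(\Phi p,\Phi p_*)\le s+o(L),\qquad S(\Phi p_*,\Phi p')\ge s-o(L).
\]
By Lemma~\ref{lem:dist}, $T-S-O(1)\le d\le2(T-S)+O(1)$ for every pair. Hence $d(p_*,p')\ge L/2-O(1)$, and then $T(\Phi p_*,\Phi p')\ge s+L/(4k)-o(L)$. The triangle inequality for $e^T$ gives the same lower bound for $T(\Phi p,\Phi p')$, as claimed.

\emph{The top of a deep pair hardly moves.} Fix $\eta\in B_0(\eta_0)$. For $0\le j\le L$ put
\[
 z_j=\Phi(\xi,\eta,L-j),\qquad z_j'=\Phi(\xi',\eta,L-j),\qquad T_j=T(z_j,z_j').
\]
Always $T_{j+1}-T_j=O(1)$, and the triangle inequality gives
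\[
 |e^{T_{j+1}-T_j}-1|\le e^{-T_j}\bigl(e^{T(z_j,z_{j+1})}+e^{T(z'_j,z'_{j+1})}\bigr)\lesssim e^{-\operatorname{depth}(z_j,z_j')}.
\]
Apply the claim to the box $B_L(\xi_0)\times B_{j-L}(\eta)\times[L-j,L]$. It shows that $\E|T_{j+1}-T_j|\to0$ as $j\to\infty$, uniformly in the other data. Since $T_0=f_{\xi_0\eta}(L)+O(1)$, summation gives
\begin{equation}\label{eq:top}
 \E\,T_L=f_{\xi_0\eta}(L)+o(L).
\end{equation}

\emph{Comparing the two faces.} The left side of \eqref{eq:top} changes by $O(1)$ as $\eta$ varies in $B_0(\eta_0)$. Every point of the upper face is within $O(1)$ of some $(\xi_0,\eta,L)$. Thus $h\circ\Phi$ varies by $o(L)$ on the upper face.

In this proof we have used $c>0$ only through the conclusion of Lemma~\ref{lem:drop}. That conclusion is preserved when we exchange the factors and reverse all heights. Hence $h\circ\Phi$ also varies by $o(L)$ on the lower face. The claim now gives $\E\,T_L\ge f_{\xi_0\eta_0}(0)+L/(4k)-o(L)$. With \eqref{eq:top} this yields $f_{\xi_0\eta_0}(L)-f_{\xi_0\eta_0}(0)\ge L/(4k)-o(L)$. The box was arbitrary, so the lemma follows.
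\end{proof}

\subsection{Recovering the boundary maps and the shift}
Passing from heights to boundary maps is a familiar step \cite{FM00,DN26}. To identify the height map we use Christensen's double counting for uniformly distributed measures \cite{Ch70}.

\begin{proof}[Proof of Theorem~\ref{thm:qi}]
\emph{The boundary maps.} Write $\Phi(\xi,\eta,t)=(\alpha_t,\beta_t,f(t))$. We have $\rho_X(\alpha_s,\alpha_t)\lesssim e^{f(t)}$ for $|s-t|\le L_0$. By Lemma~\ref{lem:rise} and a geometric series, this holds for all $s\le t$. So $\alpha_s$ converges as $s\to-\infty$ to a point $u\xi$ with $\rho_X(u\xi,\alpha_t)\lesssim e^{f(t)}$. The limit is independent of $\eta$, since $(\xi,\eta,s)\approx(\xi,\eta',s)$ for very negative $s$. Define $v\eta$ in the same way as $s\to+\infty$. Then
\begin{equation}\label{eq:lines}
 \Phi(\xi,\eta,t)\approx(u\xi,v\eta,f_{\xi\eta}(t)).
\end{equation}
Bounded perturbations do not change the limits, and \eqref{eq:lines} shows that they respect composition. In particular $\bar\Phi$ induces inverses of $u$ and $v$.

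\emph{Images of balls.} For a constant $C$,
\begin{equation}\label{eq:balls}
 B_{f(t)-C}(u\xi)\subset uB_t(\xi)\subset B_{f(t)+C}(u\xi).
\end{equation}
The right inclusion follows from \eqref{eq:lines}, because $(\xi',\eta,t)\approx(\xi,\eta,t)$ for $\xi'\in B_t(\xi)$. Applied to $\bar\Phi$ at $(u\xi,v\eta,f(s))$, it gives $u^{-1}B_{f(s)}(u\xi)\subset B_{s+O(1)}(\xi)$. Taking $s=t-O(1)$ gives the left inclusion.

Thus $u$ is a homeomorphism, and the measure $\mu(E)=\nu_X(uE)$ satisfies $\mu(B_t(\xi))\asymp e^{mf_{\xi\eta}(t)}$. The left side does not involve $\eta$. So $f_{\xi\eta}(t)$ is independent of $\eta$ up to $O(1)$. The same argument for $v$ removes the dependence on $\xi$. Hence $f_{\xi\eta}=\phi+O(1)$ for one coarsely Lipschitz function $\phi$.

\emph{The shift.} For $s\le t$, Fubini's theorem gives
\[
 \int_{B_t(\xi_0)}\nu_X(B_s(\xi))\,d\mu(\xi)\le\int_{B_{t+1}(\xi_0)}\mu(B_s(\xi'))\,d\nu_X(\xi').
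\]
This says $s+\phi(t)\le\phi(s)+t+O(1)$. Exchanging the two measures gives the reverse inequality. So $\phi(t)=t+b+O(1)$, where $b$ may be read off at $o$. Now \eqref{eq:lines}, \eqref{eq:balls} and the analogue of \eqref{eq:balls} for $v$ give the theorem.
\end{proof}

\section{Haar measure and the stable height}\label{sec:haar}
Right multiplication by a fixed element moves all points a bounded distance. It therefore carries a very wide slab into a slab of almost the same width, at a new height. The ratio of their sizes is the modular function.

In the next proposition $Z$ may also be a single model space. This is the case of Section~\ref{sec:models} in which $\Omega_Y$ is a point and $n=0$, and Lemma~\ref{lem:slab} holds as stated. The proposition is invariant under rescaling.

\begin{prop}\label{prop:haar}
Let $G$ be a compactly generated locally compact group and $\varphi:G\to Z$ a quasi-isometry. Suppose that $\theta=h\circ\varphi$ satisfies $\theta(ag)=\theta(a)+\theta(g)+O(1)$. Then
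\[
 \log\Delta_G=-(m-n)\theta+O(1).
\]
\end{prop}
\begin{proof}
Write $\varphi(e)=(\xi_0,\eta_0,t_0)$, let $\lambda$ denote outer left Haar measure, and put
\[
 E(R,t,\kappa)=\varphi^{-1}\bigl(B_R(\xi_0)\times B_R(\eta_0)\times[t-\kappa,t+\kappa]\bigr).
\]
For each large fixed $\kappa$, and whenever $R-|t|$ is large,
\begin{equation}\label{eq:mass}
 \lambda(E(R,t,\kappa))\asymp e^{(m+n)R-(m-n)t}.
\end{equation}
Indeed the preimage of a cell lies in a left translate of a fixed compact set, so Lemma~\ref{lem:slab} gives the upper bound. For the lower bound fix a compact identity neighbourhood $U$. Use the lemma to choose points $p_i\in B_{R-1}(\xi_0)\times B_{R-1}(\eta_0)\times\{t\}$ so far apart that the sets $\bar\varphi(p_i)U$ are disjoint. These sets lie in $E(R,t,\kappa)$, since their images are within $O(1)$ of the $p_i$.

Fix $g$. The distance from $\varphi(ag)$ to $\varphi(a)$ is bounded independently of $a$. So for all large $R$,
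\[
 E(R,0,\kappa)\,g\subset E(R+1,\theta(g),\kappa'),
\]
where $\kappa'$ is independent of $g$ by the hypothesis on $\theta$. By \eqref{eq:mass}, $\Delta_G(g)\lesssim e^{-(m-n)\theta(g)}$. The same bound for $g^{-1}$ finishes the proof, since $\theta(g^{-1})=-\theta(g)+O(1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}(1)]
The maps $q_a$ have uniform quasi-isometry constants, and $\varphi(ag)\approx q_a\varphi(g)$. Theorem~\ref{thm:qi} gives $\theta(ag)=b_a+\theta(g)+O(1)$. Taking $g=e$ shows that $b_a=\theta(a)+O(1)$. So Proposition~\ref{prop:haar} applies, and
\[
 b_g=-c^{-1}\log\Delta_H(g)+O(1).
\]
Evaluating at powers shows that $\chi$ exists and equals the continuous homomorphism $-c^{-1}\log\Delta_H$. It is nonzero because $\chi=\theta+O(1)$ and $\theta$ is unbounded.

Let $V$ be a compact identity neighbourhood in $K=\ker\chi$. The partial products of a word in $V$ map to a chain at bounded height. By \eqref{eq:chain}, $V^j\subset E(\log j+O(1),0,O(1))$, with constants depending on $V$. By Lemma~\ref{lem:slab}, $V^j$ is covered by $O(j^{m+n})$ left translates of a fixed compact subset of $K$. Hence $\liminf_j\lambda_K(V^{j+1})/\lambda_K(V^j)=1$ for a left Haar measure $\lambda_K$ on $K$. This is F\o lner's condition, so $K$ is amenable. Since $H/K$ is abelian, $H$ is amenable.
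\end{proof}

\section{Realizing the action}\label{sec:action}
\subsection{A model for one factor}
We use the structure theorem for amenable hyperbolic groups in the following form.

\begin{thm}[Caprace--Cornulier--Monod--Tessera]\label{thm:ccmt}
An amenable compactly generated locally compact group quasi-isometric to a model space acts geometrically on a model space of the same type, fixing its point $\omega$.
\end{thm}
Indeed such a group is non-elementary hyperbolic. By \cite[Theorem~7.3]{CCMT15} it acts geometrically, with a fixed boundary point, on a homogeneous negatively curved manifold, a regular tree, or a millefeuille space built from the two; see also \cite[Sections~19.2.5--19.2.6]{Cor18}. The manifolds have type (H) by \cite{He74}. The fixed point may be taken to be $\omega$. In a tree any end will do. In type (H) the isometry group either fixes $\omega$ or is transitive on the boundary, and in type (M) it fixes $\omega$ \cite[Lemma~19.11 and Corollary~19.17]{Cor18}. Finally the boundary determines the type: it is a sphere, a Cantor set, or connected but not locally connected.

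\begin{prop}\label{prop:factor}
There is a model space $X'$ with the type and exponent of $X$, on which $H$ acts continuously by isometries with height shift $\chi$. There is a rough isometry $\Psi_X:X\to X'$ with
\[
 h\circ\Psi_X=h+O(1),\qquad\Psi_X((q_gp)_X)\approx g\Psi_X(p_X)\quad(g\in H,\ p\in Z).
\]
The same holds for $Y$, with shift $-\chi$.
\end{prop}
\begin{proof}
\emph{An isometric action.} Let $u_g$ be the map of $\Omega_X$ induced by $q_g$. By Theorem~\ref{thm:qi} this is an action of $H$. Since $b_g=\chi(g)+O(1)$, the metric
\[
 \hat\rho(\xi,\xi')=\sup_{g\in H}e^{-\chi(g)}\rho_X(u_g\xi,u_g\xi')
\]
satisfies $\hat\rho\asymp\rho_X$, and $u_g$ multiplies it by exactly $e^{\chi(g)}$. Give $\hat X=\Omega_X\times\R$ the cone metric of Bonk and Schramm \cite[Section~7]{BS00},
\[
 \hat d\bigl((\xi,t),(\xi',t')\bigr)=2\log\bigl(\hat\rho(\xi,\xi')+e^{\max(t,t')}\bigr)-t-t'.
\]
It is proper and induces the product topology. By Lemma~\ref{lem:factor}, $(\xi,t)\mapsto\xi(t)$ is a rough isometry onto $X$. The group $H$ acts isometrically on $\hat X$ by $g(\xi,t)=(u_g\xi,t+\chi(g))$. This agrees up to $O(1)$ with the first coordinate of $q_g$, so the orbits are coarsely dense.

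\emph{Continuity.} We use a conjugation argument of the kind in \cite{Fu01}. Fix a compact identity neighbourhood $U$. Given $p=(\xi,\eta,t)$, put $a=\bar\varphi(p)$. For $g\in aUa^{-1}$ we have $q_gp\in\varphi(aU)$, so $q_gp\approx p$ and $\rho_X(u_g\xi,\xi)\lesssim e^t$. As $t$ is arbitrary, $u_g\xi\to\xi$ when $g\to e$. Since $\chi$ is continuous, so is $H\to\Isom(\hat X)$.

\emph{The height unit.} Let $G$ be the closure of the image of $H$. It is locally compact and acts geometrically on $\hat X$. It is amenable because $H$ is. Its elements shift $t$ by a character $\tau$ extending $\chi$. By the Milnor--\v Svarc lemma \cite[Theorem~4.C.5]{CH16}, $G$ is compactly generated and its orbit map gives a quasi-isometry $G\to X$. Theorem~\ref{thm:ccmt} provides a geometric action on a model space $X'$. It fixes $\omega$, so it shifts heights by a character $\tau'$. Rescale $X'$ so that $m_{X'}=m_X$. Proposition~\ref{prop:haar}, applied to the two orbit maps, gives
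\[
 -m_X\tau+O(1)=\log\Delta_G=-m_X\tau'+O(1).
\]
A bounded character vanishes, so $\tau'=\tau$.

Compose the orbit map $G\to X'$ with a coarse inverse of $G\to X$. The result $\Psi_X$ is a quasi-isometry with both displayed properties. By the Morse lemma it carries geodesics to within bounded Hausdorff distance of geodesics. It therefore preserves $\max_{[x,x']}h$ up to $O(1)$, and Lemma~\ref{lem:factor}(1) shows that it is a rough isometry. The proof for $Y$ is identical.
\end{proof}

\subsection{Joining the factors}
\begin{proof}[Proof of Theorem~\ref{thm:A}(2)]
The two actions of Proposition~\ref{prop:factor} have opposite shifts. Together they give a continuous isometric action of $H$ on $Z'=X'\hor Y'$. For $(x,y)\in Z$, the heights of $\Psi_Xx$ and $\Psi_Yy$ have bounded sum. Slide the second point vertically until the sum is zero, and call the resulting pair $F(x,y)$. By Lemma~\ref{lem:dist} in $Z$ and in $Z'$, the map $F$ preserves distances up to $O(1)$. The same construction with coarse inverses of $\Psi_X,\Psi_Y$ gives a coarse inverse. So $F$ is a rough isometry, and Proposition~\ref{prop:factor} gives $Fq_gp\approx gFp$.

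In particular the orbit map $g\mapsto gF\varphi(e)$ is at bounded distance from the quasi-isometry $F\varphi$. Closed bounded sets are compact in both $H$ and $Z'$, so the action is proper and cocompact. Its kernel $W$ is then compact and normal. It acts trivially on both factors, since the two projections of $Z'$ are onto. The induced action of $H/W$ is the required one.
\end{proof}

\end{document}
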